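\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Self-trapping thresholds and conservation laws of spin-orbit coupled Bose-Einstein condensates in a double well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spin-orbit coupled binary condensate in a double well, within the two-mode model in which self-trapping of the polarization was found numerically. We determine the exact range of energies at which the polarization can vanish. We prove that, outside two explicit families of parameters, the energy is the only independent polynomial constant of motion. For a miscible mixture without Rabi and detuning terms, our energy threshold gives the largest invariant region of self-trapped states that polynomial inequalities can define. This region exists exactly when the spin-orbit coupling is below a critical value, which we obtain in closed parametric form. At strong and unequal interactions the fraction of self-trapped states tends to one, but in general no finite set of polynomial inequalities describes them all. For equal interactions and zero Rabi frequency we solve the problem for almost every initial state, and find that any detuning destroys the self-trapping.
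\end{abstract}

\maketitle

\section{Introduction}

Raman lasers make it possible to couple the motion of a Bose-Einstein condensate to its hyperfine pseudo-spin~\cite{lin}. In a double well this spin-orbit (SO) coupling links two Josephson effects that have been observed separately: the external one between the wells~\cite{albiez} and the internal one between the hyperfine states~\cite{zibold}.

For a single component the mean-field two-mode theory is complete. The motion is given by elliptic functions, and one inequality on the initial data separates tunneling from self-trapping~\cite{milburn,smerzi,raghavan}. Mixtures with species-independent interactions and no conversion between species are integrable as well~\cite{links,dimenna}. For three or four coupled modes, chaos has been established perturbatively when some of the links are weak (see the review~\cite{eilbeck}).

The SO coupled junction was introduced by Zhang and co-workers~\cite{zhang}. Garcia-March {\it et al.}~\cite{gm} derived the model that we use here and found numerically that the {\it polarization}, i.e., the imbalance between the two species, can be self-trapped. Their examples show that the effect depends on the competition between SO coupling, tunneling, and interactions, but they give no threshold. Later studies have addressed spin transport~\cite{yu}, measure synchronization~\cite{wang}, and the quantum dynamics in limiting regimes~\cite{citro}. To our knowledge, neither a sharp threshold valid for all times nor a classification of the conserved quantities is available for this model.

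The purpose of this work is to provide both. The two questions are connected, because a further conservation law could trap states that the energy alone does not. We show that such laws exist only in two exceptional cases. This allows us to prove that, in the basic regime of Ref.~\cite{gm}, our threshold cannot be improved by any invariant region defined by polynomial inequalities. For unequal interactions the classification adapts the idea of Kozlov and Treshchev~\cite{kt} (see also~\cite{combot}) of reducing a Hamiltonian to two adjacent exponentials of Toda type. Their theorems concern potentials independent of the momenta and do not apply directly here. Equal interactions require a different argument. All our results are analytical.

The paper proceeds as follows. Section~\ref{s2} recalls the model, and Sec.~\ref{s3} states the classification of its conserved quantities. In Sec.~\ref{s4} we derive the thresholds and discuss strong interactions and the role of the inter-species interaction. Section~\ref{s5} contains our conclusions. The statements of Sec.~\ref{s3} are proved in the appendices.

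\section{Two-mode description}
\label{s2}

We consider $N$ atoms with species index $k=1,2$ and well index $\alpha=L,R$. The amplitudes $\psi_k^\alpha=\sqrt{N_k^\alpha/N}\,e^{i\theta_k^\alpha}$ form two spinors $\psi_L,\psi_R$ and a unit vector $\psi=(\psi_L,\psi_R)$. Let the Pauli matrices $\tau_i$ act on the wells and $\sigma_i$ on the species, and write $\langle O\rangle=\psi^\dagger O\psi$. With $z_k=(N_k^L-N_k^R)/N$ and $z_\pm=z_1\pm z_2$, the polarization and the imbalances are
\begin{equation}
z_{12}=\langle\sigma_z\rangle,\quad z_+=\langle\tau_z\rangle,\quad z_-=\langle\tau_z\sigma_z\rangle .
\end{equation}

As in the calculations of Ref.~\cite{gm}, we take equal intra-species interactions $U_1=U_2=U$. Up to a constant, the energy per atom derived there is
\begin{align}
H&=\langle h\rangle+Q,\qquad Q=p\,z_+^2+q\,(z_{12}^2+z_-^2),\label{H}\\
h&=-J\tau_x+S\,\tau_y\sigma_y+\Gamma\sigma_z+\delta\,\sigma_y ,
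\end{align}
and the dynamics is $i\dot\psi=\partial H/\partial\psi^*$. Here $J$ is the tunneling energy, $S=S_+=-S_-$ the inter-well SO coupling, $\Gamma$ the Rabi frequency, and $\delta$ the detuning ($\tilde\delta$ in Ref.~\cite{gm}). The interactions enter through
\begin{equation}
p=\frac{u+u_{12}}8,\qquad q=\frac{u-u_{12}}8 ,
\end{equation}
with $u=NU$ and $u_{12}=NU_{12}$. The $LR$ block of $h$ is
\begin{equation}
\mathsf T=\begin{pmatrix}-J&-S\\ S&-J\end{pmatrix},\qquad \mathsf T^T\mathsf T=K^2\equiv J^2+S^2 .
\label{T}
\end{equation}

Throughout we assume $U>0$, $U_{12}>-U$, and $S\neq0$. Conjugations by $\tau_z$, $\sigma_z$, and $\tau_x$ leave $Q$ and $z_{12}$ unchanged and allow us to take $J\ge0$, $\delta\ge0$, and $S>0$.

The phase space is $\mathbb{CP}^3$, the set of unit vectors up to a phase. The flow preserves its volume, which is uniform in occupations and phases. ``Almost every'' refers to this volume. We call a state {\it self-trapped} if $z_{12}(t)\ne0$ for all real $t$, and we denote by $\Sigma$ the unpolarized surface $z_{12}=0$.

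\section{Constants of motion and invariant regions}
\label{s3}

There are two cases with an evident additional constant of motion:
\begin{align}
U_{12}=U,\ \Gamma=0:&\quad \langle\sigma_y\rangle\ \text{is conserved},\label{ex1}\\
J=\delta=0:&\quad z_-\ \text{is conserved}.\label{ex2}
\end{align}
By a polynomial we mean one in the entries of $\psi\psi^\dagger$, of any degree. In Appendix~\ref{appA} we prove that this list is complete.

{\it Outside the cases (\ref{ex1}) and (\ref{ex2}), every polynomial constant of motion is a polynomial in $H$.}

No parameter is assumed to be small or generic.

A trajectory might also be confined by an isolated invariant surface that comes from no conservation law. Let us call {\it algebraic region} a set defined by finitely many polynomial inequalities, joined by ``and'' and ``or'' (a semialgebraic set). We call it {\it invariant} if almost every trajectory that starts in it remains in it at all later times. In Appendix~\ref{appB} we prove the following.

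{\it Outside the cases (\ref{ex1}) and (\ref{ex2}), every invariant algebraic region is, up to zero volume, a union of connected components of the complement of finitely many energy shells $H=E_1,\dots,E_m$.}

An invariant algebraic region in which almost every state is self-trapped will be called a {\it trapping region}. The usual criterion for one component~\cite{smerzi} defines a region of this kind.

\section{Self-trapping of the polarization}
\label{s4}

\subsection{Energy thresholds}
\label{s4a}

Let $E_-$ and $E_+$ be the minimum and the maximum of $H$ on $\Sigma$. For all values of the parameters we have the following alternative.

{\it All states of energy $E$ are self-trapped if and only if $E<E_-$ or $E>E_+$. In every open interval of energies between $E_-$ and $E_+$, a set of states of positive volume reverses its polarization infinitely often.}

To see this, write a state of $\Sigma$ as $(\chi_1|1\rangle+\chi_2|2\rangle)/\sqrt2$, where $\chi_{1,2}$ are unit vectors in the space of the wells. This shows that $\Sigma$ is connected, so $H$ takes on it exactly the values in $[E_-,E_+]$. Energy conservation gives the first sentence.

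Next let $\mu=\chi_1^\dagger(S\tau_y+\delta)\chi_2$. On $\Sigma$ one has $\dot z_{12}=-2\,{\rm Re}\,\mu$, which is nonzero on a dense subset. Therefore {\it every open set that meets $\Sigma$ contains an open set of states that cross it}. Poincar\'e recurrence gives the second sentence.

To compute the thresholds, let ${\bf n}_{1,2}$ be the Bloch vectors of $\chi_{1,2}$, and put ${\bf n}_2'=(-n_{2x},n_{2y},-n_{2z})$. The vectors ${\bf v}=({\bf n}_1+{\bf n}_2')/2$ and ${\bf w}=({\bf n}_1-{\bf n}_2')/2$ are constrained only by ${\bf v}\cdot{\bf w}=0$ and $v^2+w^2=1$. The SO and detuning terms contribute ${\rm Im}\,\mu$ to $H$, and the phase of $\mu$ is free. Hence
\begin{align}
\pm E_\pm&=\max_{{\bf v},{\bf w}}\big[\pm(-Jw_x+pw_z^2+qv_z^2)+|\mu|\big],\label{Epm}\\
|\mu|^2&=S^2v^2+2S\delta\,v_y+\delta^2(w_x^2+v_y^2+w_z^2).\nonumber
\end{align}
Notice that $E_\pm$ do not depend on $\Gamma$.

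For $a\ge0$ define $M(a,b)=\max_{0\le c\le1}(ac-bc^2)$, which equals $a^2/4b$ if $a<2b$ and $a-b$ otherwise. For any detuning,
\begin{align}
E_-&=-K-\delta &&(q\ge0),\label{E1}\\
E_+&=p+M(K,p)+\delta &&(q\le0).\label{E2}
\end{align}
Indeed, $-J\tau_x+S\tau_y\sigma_y$ anticommutes with $\tau_z$ and has square $K^2$, so its mean value is at most $K\sqrt{1-z_+^2}$ in modulus. The resulting bounds are attained by eigenstates of $\sigma_y$, which have $z_{12}=z_-=0$.

For $\delta=0$ the other two thresholds reduce to one variable $v\in[0,1]$. If $q>0$,
\begin{align}
E_+=\max_v\Big[&Sv+p(1-v^2)\nonumber\\
&+M\big(J\sqrt{1-v^2},\,p-(p+q)v^2\big)\Big],\label{E3}
\end{align}
while if $q<0$,
\begin{equation}
E_-=-\max_v\big[Sv+J\sqrt{1-v^2}+|q|v^2\big].\label{E4}
\end{equation}
To obtain Eq.~(\ref{E3}), set $w_z^2=w^2(1-c^2)$. Then $|w_x|\le cw$ and, by orthogonality, $|v_z|\le cv$. Both are equalities when ${\bf v}$ and ${\bf w}$ lie in the $xz$ plane. Equation~(\ref{E4}) is attained with ${\bf w}$ along $x$ and ${\bf v}$ along $z$.

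\subsection{Critical spin-orbit coupling}
\label{s4b}

We now focus on the competition between SO coupling, tunneling, and interactions. We take $\Gamma=\delta=0$, $J>0$, and $|U_{12}|<U$, so that $p,q>0$. Define $S_c$ parametrically by
\begin{align}
J&=\sqrt{\tfrac12-R_0}\,\Big(2p+2q+\frac q{R_0}\Big),\nonumber\\
S_c&=\sqrt{\tfrac12+R_0}\,\Big(2p+\frac q{R_0}\Big).\label{Sc}
\end{align}
The right-hand side of the first equation decreases from $\infty$ to $0$ on $(0,\tfrac12)$, so it fixes $R_0$ uniquely.

{\it Up to zero volume, every trapping region is contained in the trapping region $H>E_+$, with $E_+$ given by Eq.~(\ref{E3}). This region is nonempty if and only if $S<S_c$.}

For $J\to0$ one finds $S_c\to NU/2$, and for weak interactions $S_c\simeq J+q(2p+q)/J$.

The proof rests on the local extrema of $H$. Since $h$ is now real, $H$ is a convex function of ${\rm Re}\,\psi\psi^\dagger$. Every state can be written with real unit vectors $\psi',\psi''$ as
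\begin{align}
\psi&=\cos\gamma\,\psi'+i\sin\gamma\,\psi'',\nonumber\\
{\rm Re}\,\psi\psi^\dagger&=\cos^2\!\gamma\;\psi'\psi'^T+\sin^2\!\gamma\;\psi''\psi''^T .\label{real}
\end{align}
By varying $\gamma$, we can thus move any state to a real one without ever decreasing $H$.

{\it Maxima.} For a real state let $X=-\langle\tau_x\rangle$ and $Y=\langle\tau_y\sigma_y\rangle$. Then $X^2+Y^2+z_+^2=1$, and the real states with given $(X,Y,z_+)$ form a circle $e^{i\vartheta\sigma_y}\psi$.

Consider the plane vectors ${\bf s}_\alpha=\psi_\alpha^T(\sigma_z,\sigma_x)\psi_\alpha$. Along the circle, $z_{12}$ and $z_-$ are the projections of ${\bf s}_L+{\bf s}_R$ and ${\bf s}_L-{\bf s}_R$ on a rotating unit vector. The Gram matrix of these two vectors is
\begin{equation}
\frac{1+z_+^2}2+\begin{pmatrix}\Delta&z_+\\ z_+&-\Delta\end{pmatrix},\qquad \Delta=\frac{X^2-Y^2}2 .
\label{gram}
\end{equation}
Thus $H$ is sinusoidal along the circle. At its maximum, $(z_{12},z_-)$ is a top eigenvector of (\ref{gram}), and $H$ equals
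\begin{align}
{\cal E}&=JX+SY+\big(p+\tfrac q2\big)(1-X^2-Y^2)+\tfrac q2+qR,\nonumber\\
R^2&=z_+^2+\Delta^2\nonumber\\
&=\big[1-\tfrac12(X+Y)^2\big]\big[1-\tfrac12(X-Y)^2\big].
\end{align}
On the unit disk, $R$ is the geometric mean of two nonnegative concave functions, so it is concave. Hence ${\cal E}(X,Y)$ is strictly concave and has a single local maximum. There $R>0$, because $R$ has infinite inward slope at its zeros.

Now take a connected component of $\{H\ge E\}$. By Eq.~(\ref{real}), the maximum of $H$ on it is attained at a real state. The corresponding $(X,Y)$ is a local maximum of ${\cal E}$. (If $R>0$, the optimal point of the circle varies continuously. If $R=0$, the whole circle consists of local maxima of $H$.) Each component therefore contains a real global maximizer.

The real global maximizers are mapped to one another by the symmetries $\sigma_y$ and $\tau_x\sigma_z$, which preserve $\Sigma$. For $E<E_+$ one component meets $\Sigma$, and so {\it every component of $\{H\ge E\}$ meets $\Sigma$}.

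{\it Minima.} A stationary state is an eigenvector of the real matrix $h+2pz_+\tau_z+2q(z_{12}+z_-\tau_z)\sigma_z$. Subtract the eigenvalue, and call $D_L$ and $D_R$ the $LL$ and $RR$ blocks, which are diagonal. If the state is not real up to a phase, the kernel has dimension at least two. Eliminating $\psi_R$ then gives $K^2\mathsf T^T=D_R\mathsf T^TD_L$. No entry of $\mathsf T$ vanishes, so $D_L$ and $D_R$ are multiples of the identity. This forces $z_{12}=z_-=0$.

A stationary state $\psi_0$ outside $\Sigma$ is therefore real. It has $Q>0$, so its energy exceeds the global minimum $-K$. Write a global minimizer in the form (\ref{real}). By convexity, the derivative of $H$ from $\psi_0\psi_0^T$ toward one of $\psi'\psi'^T$ and $\psi''\psi''^T$, say the first, is negative. Then $\cos\gamma\,\psi_0+i\sin\gamma\,\psi'$ has lower energy than $\psi_0$ for small $\gamma$. Thus {\it $H$ has no local minimum outside $\Sigma$}.

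{\it Optimality.} By Sec.~\ref{s3}, a trapping region is a union of components of the complement of finitely many shells, among which we may include $H=E_+$. By Sec.~\ref{s4a}, none of these components meets $\Sigma$.

Suppose that one of them lies below $E_+$. It then contains a connected component ${\cal S}$ of a regular shell $H=E<E_+$. Since $\mathbb{CP}^3$ is simply connected, ${\cal S}$ divides it into two parts. The closure of one part does not meet the connected set $\Sigma$. This part contains no local minimum, so $H\ge E$ on it, and it is a component of $\{H\ge E\}$. This contradicts the result on the maxima.

{\it The critical line.} The region $H>E_+$ is empty exactly when a global maximizer lies in $\Sigma$. It suffices to test real maximizers. Indeed, if a state (\ref{real}) with $0<\gamma<\pi/2$ is a maximizer, then so are $\psi'$ and $\psi''$, and they share its $z_{12}$ because $Q$ is strictly convex.

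By Eq.~(\ref{gram}), a real maximizer has $z_{12}=0$ if and only if $z_+=0$ and $\Delta=-R$. The maximum of ${\cal E}$ is then on the boundary of the disk, at $X^2=\frac12-R$ and $Y^2=\frac12+R$. For a concave function this happens exactly when $\nabla{\cal E}=\lambda(X,Y)$ with $\lambda\ge0$, that is,
\begin{align}
J&=X\,(2p+2q+q/R+\lambda),\nonumber\\
S&=Y\,(2p+q/R+\lambda).
\end{align}
These equations require $X,Y>0$. In the first one, $\lambda\ge0$ is equivalent to $R\ge R_0$. The second becomes $S=Y(J/X-2q)$, which increases from $S_c$ to $\infty$ as $R$ goes from $R_0$ to $\frac12$. A solution therefore exists if and only if $S\ge S_c$, which completes the proof.

\subsection{Strong interactions}
\label{s4c}

States with energy between $E_-$ and $E_+$ can still be self-trapped. Let us fix $J$, $S$, $\Gamma$, $\delta$, and the ratio $U_{12}/U\ne1$, with $(J,\delta)\ne(0,0)$, and let $u$ grow.

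{\it The fraction of self-trapped states tends to one as $u\to\infty$. For all large $u$, the set of self-trapped states differs from every algebraic region by a positive volume.}

In the occupations and phases, $H/u$ is the nondegenerate quadratic form $Q/u$ plus a perturbation of order $1/u$. The perturbation is analytic where no occupation vanishes. We use the Kolmogorov-Arnold-Moser theorem for an analytic perturbation of a Hamiltonian with nondegenerate Hessian in the actions~\cite{kam}. On a compact domain of actions, it states that all but a vanishing fraction of the volume lies on invariant tori, along which the variation of the actions tends uniformly to zero. We apply it where $|z_{12}|$ and all $N_k^\alpha/N$ are at least $\epsilon$, and then let $\epsilon\to0$. This proves the first sentence.

Next choose a point of $\Sigma$ with nonzero occupations and $z_+\ne0$. Near it we can replace the coordinate $z_+$ by $H/u$, uniformly for large $u$. Hence there is a neighborhood ${\cal O}$, independent of $u$, whose points are joined to $\Sigma$ by curves of constant energy. By Secs.~\ref{s3} and~\ref{s4a}, every trapping region meets ${\cal O}$ in zero volume.

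If the self-trapped states formed an algebraic region up to zero volume, the proof in Appendix~\ref{appB} would apply to that region, and it too would miss ${\cal O}$. For large $u$ this contradicts the first sentence. The exact criterion of the one-component junction thus has no algebraic counterpart here.

For $U_{12}=\Gamma=\delta=0$ we can measure the difference. The vector $(z_+,z_-,z_{12})$ is uniformly distributed in a regular tetrahedron of volume $8/3$, whose faces are at distance $1/\sqrt3$ from the origin. As $u\to\infty$, the condition $H>E_+$ selects the exterior of the unit sphere. The largest trapping region then covers the fraction
\begin{equation}
1-\frac\pi2\Big(\frac8{3\sqrt3}-1\Big)\simeq0.152 .
\end{equation}

The initial state used in the text of Ref.~\cite{gm} has $z_+=0.52$, $z_-=0.516$, $z_{12}=0.64$, and zero phases. For the parameters of Fig.~3 of that work, $Q\simeq0.946\,p$ and $\langle h\rangle<0$, so $H<p\le E_+$. No trapping region contains a neighborhood of this state.

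By contrast, Fig.~2(c) of that work belongs to the case (\ref{ex2}), with $p=q=6.25\,S$. Since $|\langle h\rangle|\le S$, conservation of $H$ and $z_-$ gives $z_+^2+z_{12}^2\ge0.36$. On $\Sigma$ one would have $z_+^2\le(1-|z_-|)^2<0.24$. That trajectory is therefore self-trapped for all times.

\subsection{Equal inter- and intra-species interactions}
\label{s4d}

We finally consider the case (\ref{ex1}), recalling that $U_{12}\simeq U$ for $^{87}$Rb. As usual in one dimension, the SO term can be removed by a position-dependent spin rotation. Put $\psi=e^{i\chi\tau_z\sigma_y/2}\phi$, with $J=K\cos\chi$ and $S=K\sin\chi$. With mean values now taken in $\phi$,
\begin{align}
Kz_{12}&=J\langle\sigma_z\rangle+S\langle\tau_z\sigma_x\rangle,\label{z12}\\
i\dot\phi&=\big(\tfrac12\boldsymbol\Omega\cdot\boldsymbol\tau+\delta\,\sigma_y\big)\phi ,
\end{align}
where $\boldsymbol\Omega=(-2K,0,ur_z)$ and ${\bf r}=\langle\boldsymbol\tau\rangle$.

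The vector ${\bf n}={\bf r}/r$ obeys $\dot{\bf n}=\boldsymbol\Omega\times{\bf n}$. As for mixtures without SO coupling~\cite{links,dimenna}, this is the one-component junction~\cite{raghavan}, with the constants
\begin{equation}
\Lambda=\frac{ur}{2K},\qquad e=\frac\Lambda2n_z^2-n_x .
\end{equation}
Almost every state lies in one of two regimes. In regime I, $|e|<1$ and $n_z$ sweeps the interval $[-n_+,n_+]$. In regime II, $\Lambda>1$ and $1<e<(\Lambda+\Lambda^{-1})/2$. There $n_z$ keeps its sign and $|n_z|$ sweeps $[n_-,n_+]$. The turning points are
\begin{equation}
n_\pm^2=\frac2{\Lambda^2}\Big[\Lambda e-1\pm\sqrt{\Lambda^2-2\Lambda e+1}\Big].
\label{npm}
\end{equation}

The polarization depends on one more angle. After a period $T$ of ${\bf n}$, the rotation generated by $\boldsymbol\Omega$ is a rotation about ${\bf n}(0)$ by an angle $\Theta$. In each regime, $T$ and $e^{i\Theta}$ are analytic in $(\Lambda,e)$. Linearizing at the stable fixed points, where $n_x=1$ and $n_x=-1/\Lambda$, gives the limits
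\begin{align}
\text{I}:&\quad 2KT\to\frac{2\pi}{\sqrt{1+\Lambda}},\quad\Theta\to-2KT,\nonumber\\
\text{II}:&\quad 2KT\to\frac{2\pi}{\sqrt{\Lambda^2-1}},\quad\Theta\to2K\Lambda T .\label{lim}
\end{align}
Thus $e^{i\Theta}$ is not constant in either regime. Since ${\bf r}$ has a probability density in the unit ball, $\Theta/2\pi$ is irrational for almost every state.

Let first $\delta=0$. Then $\langle\sigma_z\rangle$ is constant, and ${\bf c}=\langle\boldsymbol\tau\sigma_x\rangle$ obeys $\dot{\bf c}=\boldsymbol\Omega\times{\bf c}$. It keeps a fixed angle $\beta$ with ${\bf n}$. For irrational $\Theta/2\pi$, it densely fills the cone of aperture $\beta$ around each position of ${\bf n}$. Let $d(\beta)$ be the distance from $\beta$ to the interval swept by $\arccos n_z$, known from Eq.~(\ref{npm}). Equation~(\ref{z12}) gives, {\it for almost every state},
\begin{align}
K\sup_tz_{12}&=J\langle\sigma_z\rangle+S|{\bf c}|\cos d(\beta),\nonumber\\
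K\inf_tz_{12}&=J\langle\sigma_z\rangle-S|{\bf c}|\cos d(\pi-\beta).\label{range}
\end{align}
The state is self-trapped if these two numbers have the same sign, and it reverses if they have opposite signs.

The interval always contains the initial value of $\arccos n_z$. Therefore almost every state which initially satisfies
\begin{equation}
\big|J\langle\sigma_z\rangle+S|{\bf c}|\,n_z\cos\beta\big|<S|{\bf c}|\sqrt{1-n_z^2}\,\sin\beta
\end{equation}
reverses, however large $U$ is. This condition defines an open set independent of $U$. It contains $\cos\gamma\,|{+}{+}\rangle+\sin\gamma\,|{-}{-}\rangle$ for $0<\gamma<\pi/4$, where the signs are the eigenvalues of $\tau_x$ and $\sigma_y$. In contrast with Sec.~\ref{s4c}, the self-trapped fraction stays away from one.

Let now $\delta>0$. {\it For every $U$, almost every state has zero average polarization and reverses it infinitely often.}

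Indeed, by Eq.~(\ref{z12}), the sequence $z_{12}(t+mT)$ is a linear combination of $e^{\pm im(2\delta T+l\Theta)}$ with $l=0,\pm1$. By Eq.~(\ref{lim}), none of the functions $e^{i(2\delta T+l\Theta)}$ is constant, except possibly in regime I for $\delta=K$ and $l=1$.

In that case we take $\Lambda>2$, so that the orbit avoids the poles. In the spherical frame attached to ${\bf n}$ one finds $\Theta=-2K\int_0^Tn_x(1-n_z^2)^{-1}dt$. As $e\to1$, the orbit spends a diverging time near $n_x=-1$. Hence $2KT+\Theta\to\infty$, and this function is not constant either.

For almost every state the three exponentials thus differ from one. The sequence is then almost periodic with zero mean for every $t$, which proves the statement.

\section{Summary and conclusions}
\label{s5}

We have turned the numerically observed self-trapping of the polarization~\cite{gm} into sharp statements valid for all times. The polarization can vanish exactly at the energies between the thresholds (\ref{Epm}). Outside the two cases (\ref{ex1}) and (\ref{ex2}), there is no second polynomial conservation law, and only energy shells can bound an invariant algebraic region.

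For a miscible mixture with $\Gamma=\delta=0$, the largest trapping region is $H>E_+$. Equation~(\ref{Sc}) gives the exact relation between SO coupling, tunneling, and interactions at which it disappears. Strong and unequal interactions trap most other states as well, on invariant tori. The robustness against the inter-species interaction reported in Ref.~\cite{gm} has a limit: at $U_{12}=U$ and $\Gamma=0$, any detuning removes the effect for almost every state.

These results concern the mean-field two-mode model, and we have not excluded non-algebraic constants of motion. Outside the regime of Sec.~\ref{s4b}, a shell with $E_-<E<E_+$ may also have a separate component that avoids $\Sigma$. We have not classified such components.

\appendix

\section{Classification of the polynomial constants of motion}
\label{appA}

We label the four modes by $j$ and write $x_j=\psi_j$, $y_j=\psi_j^*$. Then $i\dot F=\{F,H\}$, where
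\begin{equation}
\{F,G\}=\sum_j(\partial_{x_j}F\,\partial_{y_j}G-\partial_{y_j}F\,\partial_{x_j}G).
\end{equation}
Let $F\neq0$ be a polynomial with $\{F,H\}=0$. In each of the two cases below we assign to $F$ an integer weight $d\ge0$. We show that its leading part is a multiple of that of $H^{d/2}$, with $d$ even. Subtracting this multiple of $H^{d/2}$ lowers $d$, and the result follows by induction.

\subsection{Unequal interactions}

Assume $q\ne0$. The vector with components $\xi_j=x_jy_j-\frac14$ lies in the space $V$ of vectors with zero sum. We have $Q=\frac12(\xi,\xi)$, where the bilinear form has matrix $\left(\begin{smallmatrix}u&u_{12}\\u_{12}&u\end{smallmatrix}\right)$ in each well. By Eq.~(\ref{H}) this form is nondegenerate on $V$.

For an integer vector $n\in V$ define
\begin{equation}
m_n=\prod_{n_j>0}x_j^{n_j}\prod_{n_j<0}y_j^{-n_j},\qquad |n|=\sum_{n_j>0}n_j .
\end{equation}
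Fourier expansion in the phases gives a unique finite sum $F=\sum_nf_n(\xi)\,m_n$, with polynomials $f_n$ on $V$. Moreover $\{m_n,f(\xi)\}=m_n\partial_nf$, where $\partial_n$ is the derivative along $n$.

Given $\omega\in\mathbb R^4$, we assign to a term $f\,m_n$ the weight $\deg f+|n|+\omega\cdot n$. This amounts to giving $x_j$ and $y_j$ the weights $\frac12\pm\omega_j$. The weight of a bracket is at most the sum of the two weights minus one, since imposing the normalization can only lower it.

{\it Step 1.} Suppose that all $|\omega_i-\omega_j|<1$. The leading part of $H$ is then $Q$, of weight two, so the leading part of $F$ commutes with $Q$. Since $\{f m_n,Q\}=(n,\xi)f m_n$, this leading part contains only $n=0$. Hence $F$ has weight $d=\deg f_0$. Letting $\omega_j\to1$ where $n_j>0$, with $\omega_j=0$ elsewhere, we obtain
\begin{equation}
\deg f_n+2|n|\le d .\label{bound}
\end{equation}
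Let $\varphi(\xi)$ be the part of $f_0$ of degree $d$. We must show that it is a multiple of a power of $Q$.

{\it Step 2.} Order the modes as $j_0,j_1,j_2,j_3$, with $h_{j_0j_1}h_{j_0j_2}\neq0$. With $e_j$ the coordinate vectors, put
\begin{align}
A&=h_{j_0j_1}\,y_{j_0}x_{j_1},& a&=e_{j_1}-e_{j_0},\nonumber\\
B&=h_{j_0j_2}\,y_{j_0}x_{j_2},& b&=e_{j_2}-e_{j_0}.
\end{align}
We claim that if $(a,a)\ne0$ and $\kappa=(a,b)/(a,a)>0$, then $\varphi$ is a polynomial in $Q$ and $\xi_{j_3}$.

Take $\omega=(0,1,1,\frac12)$ in this ordering. The leading part of $H$ is $Q+A+B$. By Eq.~(\ref{bound}), a term of $F$ has weight at most $d$. Equality requires $\omega\cdot n=|n|$, so that $m_n$ is proportional to a product of powers of $A$ and $B$. The leading part of $F$ is thus a polynomial $G(\xi,A,B)$ with $G(\xi,0,0)=\varphi$. As $\{A,B\}=0$, it satisfies
\begin{equation}
{\cal D}G+B\,[(b,\xi)\partial_B-\partial_b]G=0,
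\end{equation}
where ${\cal D}=A\,[(a,\xi)\partial_A-\partial_a]$. This is an identity in the independent variables $\xi,A,B$. Expanding $G=G_0+BG_1+\dots$, we find
\begin{equation}
{\cal D}G_0=0,\qquad{\cal D}G_1+(b,\xi)G_1=\partial_bG_0 .\label{G01}
\end{equation}

Write $\xi=\xi^\perp+sa$ and $b=b^\perp+\kappa a$, with $\xi^\perp$ and $b^\perp$ orthogonal to $a$. In the polynomial coordinates $s$, $\xi^\perp$, and $E=Q+A$, one has ${\cal D}=-A\partial_s$. Hence $G_0=\Phi(E,\xi^\perp)$ with $\Phi$ a polynomial.

For $\lambda>0$ and constant $\xi^\perp$, an integral curve of ${\cal D}$ is
\begin{equation}
s=-\frac{2\lambda\tanh\lambda t}{(a,a)},\qquad A=\frac{2\lambda^2}{(a,a)\cosh^2\lambda t}.
\end{equation}
On it $E=Q(\xi^\perp)+2\lambda^2/(a,a)$. The positive function $W=e^{(b,\xi^\perp)t}(\cosh\lambda t)^{-2\kappa}$ obeys $\dot W=(b,\xi)W$. Equation~(\ref{G01}) therefore gives
\begin{equation}
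\frac d{dt}(WG_1)=\dot W\,\partial_E\Phi+W\,\partial_{b^\perp}\Phi .
\end{equation}

Along the curve, $G_1$ is bounded and the derivatives of $\Phi$ are constant. If $|(b,\xi^\perp)|<2\kappa\lambda$, then $W$ decays exponentially at both ends. Integration over $t$ yields $\partial_{b^\perp}\Phi\int W dt=0$. Thus $\partial_{b^\perp}\Phi$ vanishes on an open set, and so identically.

The function $\varphi=\Phi(Q,\xi^\perp)$ then depends only on $Q$ and on $\xi$ modulo $a$ and $b$. The latter is determined by $\xi_{j_3}$, which proves the claim.

{\it Step 3.} If $J\ne0$, we choose the ordering $(1L,1R,2R,2L)$, for which $(a,a)=2u$ and $(a,b)=u+u_{12}$. If $\delta\ne0$, we choose $(1L,2L,2R,1R)$, for which $(a,a)=2(u-u_{12})$ and $(a,b)=u-u_{12}$. In both cases $\kappa>0$.

Exchanging $L$ and $R$ gives a second ordering with a different last mode $j_3'$. By nondegeneracy, $Q$, $\xi_{j_3}$, and $\xi_{j_3'}$ are independent. Hence $\varphi$ is a polynomial in $Q$ alone. Being homogeneous, it is a multiple of $Q^{d/2}$.

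\subsection{Equal interactions}

Assume $q=0$, $\Gamma\ne0$, and $(J,\delta)\neq(0,0)$. Now $Q=pz^2$, with $z=z_+$, is invariant under independent spin rotations in the two wells.

A common rotation about $x$ turns $\Gamma\sigma_z+\delta\sigma_y$ into $\Gamma'\sigma_z$, where $\Gamma'=\sqrt{\Gamma^2+\delta^2}$. It turns $\mathsf T$ into $-J-iS(\delta\sigma_z+\Gamma\sigma_y)/\Gamma'$. Opposite rotations about $z$ in the two wells then make the diagonal of $\mathsf T$ real. The result is Eq.~(\ref{T}) with $S'=S\Gamma/\Gamma'$ and $J'^2=J^2+S^2\delta^2/\Gamma'^2$. We may therefore assume $\delta=0$ and $JS\Gamma\ne0$.

We introduce the independent variables $z$ and
\begin{equation}
g=\frac{x_{1R}}{x_{1L}},\quad\zeta_\alpha=\frac{x_{2\alpha}}{x_{1\alpha}},\quad\eta_\alpha=y_{2\alpha}x_{1\alpha}.
\end{equation}
Since $x_{1\alpha}y_{1\alpha}=\frac12(1\pm z)-\eta_\alpha\zeta_\alpha$, the function $F$ is a polynomial in $z,g^{\pm1},\zeta_\alpha,\eta_\alpha$.

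The nonzero basic brackets are $\{z,g\}=2g$ and $\{\zeta_\alpha,\eta_\alpha\}=1$. We give weight one to $z$, two to $\eta_\alpha$, and zero to $g$ and $\zeta_\alpha$. The bracket splits into a part $\{\,,\}_1$ in $(z,g)$, which lowers the weight by one, and a part $\{\,,\}_2$ in $(\zeta,\eta)$, which lowers it by two.

Decompose $F=F_d+F_{d-1}+\dots$ and $H=H_2+H_1+H_0$ by weight. Substitution gives
\begin{align}
H_2&=pz^2+Ag+Bg^{-1}+C,\nonumber\\
A&=\eta_Lf,\qquad B=-\eta_Rf,\nonumber\\
f&=J(\zeta_L-\zeta_R)+S(1+\zeta_L\zeta_R),\nonumber\\
C&=-2\Gamma(\eta_L\zeta_L+\eta_R\zeta_R).
\end{align}
With ${\cal L}=\{\,\cdot\,,H_2\}_1$, the two highest weights of $\{F,H\}=0$ read
\begin{align}
&{\cal L}F_d=0,\label{w1}\\
&{\cal L}F_{d-1}+\{F_d,H_1\}_1+\{F_d,H_2\}_2=0.\label{w2}
\end{align}

By eliminating $z^2$ in favor of $E=H_2$, any polynomial can be written uniquely as $\Phi+z\Psi$, where $\Phi$ and $\Psi$ are polynomials in $E,g^{\pm1},\zeta,\eta$. In this form
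\begin{align}
{\cal L}(\Phi+z\Psi)&=-4pz\,g\partial_g\Phi+{\cal M}\Psi,\nonumber\\
{\cal M}\Psi&=2(Ag-Bg^{-1})\Psi\nonumber\\
&\quad-4(E-C-Ag-Bg^{-1})\,g\partial_g\Psi .
\end{align}
We count powers of $g$, as in the classical reduction of elliptic integrals. Let the highest and lowest terms of $\Psi\ne0$ be $\Psi_ng^n$ and $\Psi_mg^m$. Those of ${\cal M}\Psi$ are then
\begin{equation}
2(2n+1)A\Psi_ng^{n+1},\qquad2(2m-1)B\Psi_mg^{m-1},\label{ext}
\end{equation}
and neither vanishes. Equation~(\ref{w1}) thus implies $F_d=\Phi(E,\zeta,\eta)$.

It follows that $\{F_d,H_1\}_1=-{\cal L}(H_1\partial_E\Phi)$. The part of Eq.~(\ref{w2}) that is even in $z$ becomes
\begin{equation}
\{\Phi,A\}_2\,g+\{\Phi,C\}_2+\{\Phi,B\}_2\,g^{-1}={\cal M}\Psi
\end{equation}
for some $\Psi$, with the brackets taken at fixed $E$. By Eq.~(\ref{ext}), $\Psi$ cannot depend on $g$. The right-hand side is therefore $2\Psi(Ag-Bg^{-1})$, and we conclude that
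\begin{equation}
\{\Phi,C\}_2=0,\qquad\{\Phi,AB\}_2=0 .
\end{equation}

The first condition says that $\Phi$ is invariant under the canonical scaling $\zeta\to\lambda\zeta$, $\eta\to\eta/\lambda$. By the second, $\Phi$ commutes for every $\lambda$ with
\begin{equation}
\eta_L\eta_R\big[\lambda^{-1}S+J(\zeta_L-\zeta_R)+\lambda S\zeta_L\zeta_R\big]^2 .
\end{equation}
The coefficients of $\lambda^{-2}$, $\lambda^{-1}$, and $\lambda^2$ show that $\Phi$ commutes with $\eta_L\eta_R$, $\zeta_L-\zeta_R$, and $\zeta_L\zeta_R$. The last two force $\Phi$ to be independent of $\eta$. The first then reads $\eta_R\partial_{\zeta_L}\Phi+\eta_L\partial_{\zeta_R}\Phi=0$, so $\Phi$ is independent of $\zeta$ as well. Hence $F_d$ is a multiple of $H_2^{d/2}$, which completes the classification.

\section{Invariant algebraic regions}
\label{appB}

Let ${\cal A}$ be an invariant algebraic region. The flow preserves a finite volume, so at each time it maps ${\cal A}$ onto itself up to zero volume. Only this property will be used. Let ${\cal B}$ be the set of points all of whose neighborhoods meet both ${\cal A}$ and its complement in positive volume. The set ${\cal B}$ is exactly invariant.

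We lift both sets to cones in $\mathbb C^4=\mathbb R^8$. There we use the homogeneous Hamiltonian ${\cal N}\langle h\rangle+Q$, with ${\cal N}=\psi^\dagger\psi$ and unnormalized mean values. It has the same projected trajectories as $H$.

Consider the distinct irreducible real factors of the polynomials that define the lifted region. We discard the points where two factors vanish, or where one vanishes together with its gradient. These points form a set of codimension at least two~\cite{bcr}. Near any remaining point, ${\cal B}$ is either empty or a smooth piece of the zero set of one factor $F$.

An irreducible polynomial divides every polynomial that vanishes on such a piece~\cite{bcr}. Since ${\cal B}$ is invariant, $F$ divides its own derivatives along dilations, phase rotations, and the flow. In the first two cases the quotient is a real constant. Hence $F$ is homogeneous and, by periodicity, phase invariant. In the third case
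\begin{equation}
\dot F=PF,
\end{equation}
with $P$ a real quadratic form, so $F$ is a Darboux polynomial. As in the analogous problem for natural Hamiltonians~\cite{mp}, we show that $P=0$.

Polynomials modulo the irreducible polynomial ${\cal N}$ form an integral domain, in which $F\neq0$. In terms of the Fourier components $F_n$ in the phases, and with $\xi_j=x_jy_j-{\cal N}/4$, the last equation becomes
\begin{equation}
\sum_n(n,\xi)F_n=iPF\pmod{\cal N}.
\end{equation}
Order the indices $n$ lexicographically. By reality, the highest and lowest indices of $F$ are opposite, say $\pm n_*$, and the same holds for $P$. Comparing the highest indices on the two sides shows that $P$ has only the component $n=0$.

The components $\pm n_*$ now give $iP=(n_*,\xi)=-(n_*,\xi)$, so $P=0$ modulo ${\cal N}$. Thus $P=\lambda{\cal N}$ with $\lambda$ real. On the unit sphere $F(t)=e^{\lambda t}F(0)$ is bounded for all real $t$, and so $\lambda=0$.

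By Appendix~\ref{appA}, $F$ equals a nonzero polynomial in $H$ on the unit sphere. Apart from a set of codimension at least two, ${\cal B}$ therefore lies in finitely many energy shells. A set of such codimension does not disconnect a connected open set. Each connected component of the complement of these shells thus lies, up to zero volume, entirely inside or entirely outside ${\cal A}$.

\end{document}
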